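\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}

\title[A mountain pass proof of the mother body phase transition]
{A mountain pass proof of the mother body phase transition in the normal matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the normal matrix model with cubic plus linear potential, the eigenvalues fill a domain $\Omega$
with analytic boundary. Bleher and Silva showed that $\Omega$ has a mother body whose support changes
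from one arc to three along an explicit curve in the parameter plane. Their proof follows the critical
graph of a quadratic differential on a three-sheeted surface as the parameters vary.

We give a short and elementary proof. The difference between the potentials of the mother body and of
$\Omega$ turns out to be the mountain pass level of an explicit function on the plane. The shape of the
support is then read off from a function of one real variable, which is convex in one phase and
increasing in the other. The argument works at each fixed value of the parameters, including the
transition curve, and needs no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of an $n\times n$ random normal matrix with potential $\mathcal V$ have joint density
proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^2\prod_{j=1}^n e^{-n\mathcal V(\lambda_j)}.
\]
This paper is about the cubic plus linear potential
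\[
\mathcal V(z)=\frac1{t_0}\bigl(|z|^2-2\re V(z)\bigr),\qquad V(z)=\frac{z^3}3+t_1z .
\]
The weight is not integrable over the plane, so the eigenvalues are confined to a bounded set, as
proposed by Elbau and Felder \cite{EF}. They proved that for small $t_0$ the limiting distribution is
the normalized area measure $\mu_0$ of a domain $\Omega$, whose boundary is the image of the unit circle
under a Laurent polynomial.

Elbau \cite{E} related the zeros of the associated planar orthogonal polynomials to measures that have
the same exterior potential as $\mu_0$. Write $U^\nu(z)=-\int\log|z-s|\,d\nu(s)$. A positive measure
$\nu$ is a \emph{mother body} of $\Omega$ if its support lies in $\Omega$, has zero area and connected
complement, and
\[
U^\nu\ge U^{\mu_0}\ \text{ in }\Omega,\qquad U^\nu=U^{\mu_0}\ \text{ in }\C\setminus\Omega .
\]

For $t_1=0$, Bleher and Kuijlaars \cite{BK} found a measure on a symmetric three-armed star with the
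right exterior potential, and Kuijlaars and L\'opez-Garc\'ia \cite{KL} extended this to monomials of
higher degree. The linear term destroys the rotational symmetry. Bleher and Silva \cite{BS} constructed
the mother body for $t_1>0$ and discovered that it has a phase transition, although $\partial\Omega$
stays analytic. Their proof uses the deformation method of Mart\'inez-Finkelshtein and Silva \cite{MS}.
They determine all critical trajectories of a quadratic differential on the spectral curve at $t_1=0$,
follow them through both phases, and check that no strip domain collapses. Several steps rely on
computer algebra, and in the arXiv version three of the sign conditions on the strip widths are verified
numerically. We know of no other proof.

Our goal is a direct proof of this result, Theorems 2.9 and 2.10 of \cite{BS}, for the whole range of
parameters treated there. Let $W$ be the $C^1$ function that equals $|\zeta|^2$ on $\Omega$ and is
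harmonic outside. For $z\in\Omega$, the graph of
\[
F_z(\zeta)=W(\zeta)-2\re(\bar z\zeta)+|z|^2
\]
has a single pit, at $\zeta=z$, and one saddle for each of the three sheets of the spectral curve. Let
$m(z)$ be the level at which the pit overflows. We show that the mother body $\mu_*$ is given by
\begin{equation}\label{eq:formula}
U^{\mu_*}(z)-U^{\mu_0}(z)=\frac{m(z)}{2t_0},\qquad z\in\Omega .
\end{equation}
The potential inequality is then just $m>0$. The measure is positive because the overflow takes the
lowest exit. Its support stays away from $\partial\Omega$ because, for $z$ near the boundary, the exit
is the mirror image of $z$. The shape of the support is decided on the real axis.

Several ingredients have earlier sources. The level $m$ is a mountain pass value in the sense of
Ambrosetti and Rabinowitz \cite{AR}. Choosing a continuous branch of a multivalued function by a minimax
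is the idea behind the graph selectors of Chaperon and Sikorav; see \cite{C,PPS}. Up to normalization,
$W$ is the Schwarz potential \cite{HS}. Skeletons were obtained from extrema of harmonic functions by
Gustafsson \cite{G} and by Eremenko, Lundberg and Ramachandran \cite{ELR}; see also Huang \cite{Hu}, and
\cite{BoS,S} for mother bodies with algebraic Cauchy transform. A plain maximum of the three branches
fails here, since it has three creases at a branch point where the mother body has one. The minimax is
what replaces it. From \cite{BS} we take the coordinates $(r,a)$, the auxiliary function $G$ in
Lemma~\ref{lem:E}, and the observation that the quantity \eqref{eq:Ez0} is positive. Everything we need
about them is proved below, and no result of the cited papers is used.

We do not revisit the asymptotics of the multiple orthogonal polynomials in \cite{BS}, nor the
statements for $t_1<0$ that are announced there without proof.

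\section{Statement of main results}

\subsection{Phase diagram}

Consider the curves
\begin{align*}
\Gamma_c&:\quad t_0=4s^3-6s^4, & t_1&=\tfrac14-3s^2+4s^3,\\
\gamma_c&:\quad t_0=s^6-9s^{10}-2s^{12}, & t_1&=\tfrac32s^2-\tfrac94s^4-6s^8,
\end{align*}
where $0\le s\le\frac12$. Let $\F$ be the open region bounded by $\Gamma_c$ and the coordinate axes,
together with its side $t_1=0$, $0<t_0<\frac18$. The curve $\gamma_c$ divides $\F$ into the
\emph{three-cut} region $\F_1$, which contains this side, and the \emph{one-cut} region $\F_2$. From now
on $\gamma_c$ denotes the part of the curve inside $\F$.

\begin{prop}\label{prop:coordinates}
The formulas
\begin{equation}\label{eq:t}
t_0=r^2(1-4a^2-2r^2),\qquad t_1=a(1-a-4r^2)
\end{equation}
define a homeomorphism from $\mathcal T=\{(r,a): r>0,\ a\ge0,\ r+a<\frac12\}$ onto $\F$. The sets
$\F_1$, $\gamma_c$ and $\F_2$ correspond to $8a^3-27r^2$ being negative, zero and positive.
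\end{prop}

These are the parameters called $r$ and $a_0$ in \cite{BS}; see Remark~\ref{rem:same}.

\subsection{The limiting boundary and the spectral curve}

For $(t_0,t_1)\in\F$ set
\[
h(w)=rw+a+\frac{2ar}w+\frac{r^2}{w^2},\qquad\text{so that}\qquad
h'(w)=\frac{r\,(w^3-2aw-2r)}{w^3}.
\]
The \emph{spectral curve} is the curve $(\xi,z)=(h(1/w),h(w))$. Its finite branch points are
$z_j=h(w_j)$, where $w_0,w_1,w_2$ are the zeros of $h'$. We write $\D$ for the unit disc and $\C_\pm$
for the open upper and lower half planes.

\begin{prop}\label{prop:h}
The function $h'$ has a unique positive zero $w_0$. It satisfies $w_0<1$, and $h$ is univalent on
$\{|w|>w_0\}$. The curve $h(\partial\D)$ bounds a domain $\Omega$ of area $\pi t_0$, which contains
$z_0$. The other zeros can be labeled so that
\begin{enumerate}[label=\textup{(\roman*)}]
\item in $\F_1$, we have $\bar z_1=z_2\in\C_+$;
\item in $\F_2\cup\gamma_c$, we have $-1<w_1\le w_2<0$, $z_2\le z_1<z_0$ and $z_1\in\Omega$, with
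$z_1=z_2$ exactly on $\gamma_c$.
\end{enumerate}
\end{prop}

Let $\psi$ be the inverse of $h$ restricted to $\{|w|>w_0\}$. The function $\xi_1=h(1/\psi)$ is
holomorphic near $\C\setminus\Omega$ and equals $\bar z$ on $\partial\Omega$, so it is the Schwarz
function of $\partial\Omega$. By \eqref{eq:t} we have $h(1/w)-h(w)^2=t_1+t_0/(rw)+O(w^{-2})$, that is,
\begin{equation}\label{eq:xi}
\xi_1(z)=z^2+t_1+\frac{t_0}z+O(z^{-2}),\qquad z\to\infty .
\end{equation}
We put $d\mu_0=(\pi t_0)^{-1}\chi_\Omega\,dA$.

\subsection{The mother body problem}

The subscripts $+$ and $-$ denote boundary values from the left and the right of an oriented arc.

\begin{thm}\label{thm:main}
Let $(t_0,t_1)\in\F$. There is a contour $\Sigma_*\subset\Omega$, symmetric about the real axis, such
that $\xi_1$ continues analytically to $\C\setminus\Sigma_*$ and
\begin{equation}\label{eq:S}
(\xi_{1+}(s)-\xi_{1-}(s))\,ds\in i\R\qquad\text{along }\Sigma_* .
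\end{equation}
It has the following shape.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Three-cut case)} In $\F_1$, it is the union of three analytic arcs $\Sigma_{*,j}$,
$j=0,1,2$, joining a real point $z_*<z_0$ to $z_j$. Here $\Sigma_{*,0}=[z_*,z_0]$, the arc
$\Sigma_{*,2}\setminus\{z_*\}$ lies in $\C_+$, and $\Sigma_{*,1}$ is the reflection of $\Sigma_{*,2}$.
\item \textup{(One-cut case)} In $\F_2\cup\gamma_c$, it is the interval $[z_1,z_0]$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:mu}
d\mu_*(s)=\frac{\xi_{1-}(s)-\xi_{1+}(s)}{2\pi i t_0}\,ds
\end{equation}
is a probability measure with support $\Sigma_*$.
\end{thm}

\begin{thm}\label{thm:mother}
The measure $\mu_*$ is a mother body of $\Omega$. More precisely, $U^{\mu_*}=U^{\mu_0}$ on
$\C\setminus\Omega$, and
\[
U^{\mu_*}(z)-U^{\mu_0}(z)\ge\frac{\dist(z,\partial\Omega)^2}{2t_0}>0,\qquad z\in\Omega .
\]
\end{thm}

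The description of $\Sigma_*$ on $\gamma_c$ and the explicit lower bound are small additions to
\cite[Theorems 2.9 and 2.10]{BS}.

\subsection{Plan of the paper}

Section~\ref{sec:h} proves the two propositions. Section~\ref{sec:pass} studies the mountain pass level,
and Section~\ref{sec:support} finds the set where the saddle it selects jumps. The theorems follow in
Section~\ref{sec:proof}.

\section{The rational parametrization. Proof of Propositions \ref{prop:coordinates} and \ref{prop:h}}
\label{sec:h}

\begin{proof}[Proof of Proposition~\ref{prop:coordinates}]
On $\mathcal T$ we have $\partial t_1/\partial a=1-2a-4r^2>1-2a-2r>0$. For fixed $r$, the value $t_1$
therefore increases from $0$ to $\kappa(r)=\frac14-3r^2+4r^3$ as $a$ goes from $0$ to $\frac12-r$. The
function $\kappa$ decreases from $\frac14$ to $0$ on $[0,\frac12]$. So for $0<s\le\frac12$ the level set
$t_1=\kappa(s)$ is a graph over $0<r<s$, ending at $(s,\frac12-s)$. Along it,
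\[
\frac{dt_0}{d(r^2)}=1-4a^2-4r^2-\frac{32a^2r^2}{1-2a-4r^2}
=\frac{\bigl((1-2a)^2-4r^2\bigr)(1+2a-4r^2)}{1-2a-4r^2}>0,
\]
and $t_0$ increases from $0$ to $4s^3-6s^4$. Thus \eqref{eq:t} is a bijection onto $\F$ with nonzero
Jacobian. Substituting $r=s^3$, $a=\frac32s^2$ shows that the curve $8a^3=27r^2$ is mapped onto
$\gamma_c$. The side of this curve that contains $a=0$ is mapped onto $\F_1$.
\end{proof}

\begin{remark}\label{rem:same}
Let $a_\pm(x)$ be the two solutions of $a^2-(1-4x^2)a+t_1=0$. In \cite{BS}, $r$ is defined as the
smallest positive zero of a polynomial of degree ten, and $a_0=a_-(r)$. Expanding shows that this
polynomial is
\[
\prod_\pm\bigl(t_0-x^2(1-4a_\pm(x)^2-2x^2)\bigr).
\]
The level set in the proof above is the graph of $a_-$. Hence the factor with $a_-$ is positive for
$0<x<r$ and vanishes at $x=r$, while the other factor is larger. The two definitions therefore agree.
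\end{remark}

By the \emph{roots over $z$} we mean the three solutions of $h(w)=z$, that is, of
\begin{equation}\label{eq:cubic}
rw^3+(a-z)w^2+2arw+r^2=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
The function $2a/w^2+2r/w^3$ decreases from $\infty$ to $0$ on the positive axis and is less than $1$ at
$w=1$. It equals $1$ at a single point $w_0<1$. For $|w|,|\tilde w|>w_0$,
\[
\left|\frac{h(w)-h(\tilde w)}{r(w-\tilde w)}-1\right|
=\left|\frac{2a}{w\tilde w}+\frac{r(w+\tilde w)}{w^2\tilde w^2}\right|
<\frac{2a}{w_0^2}+\frac{2r}{w_0^3}=1 .
\]
So $h$ is univalent there, and it maps $\{|w|\ge1\}$ onto $\C\setminus\Omega$. By \eqref{eq:xi}, the
area of $\Omega$ is $\frac1{2i}\oint_{\partial\Omega}\xi_1\,dz=\pi t_0$. We record two consequences of
univalence; the second also uses that $h$ has real coefficients and $h(w)\sim rw$ at infinity.
\begin{enumerate}[label=(H\arabic*)]
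\item\label{H1} A point $z$ lies in $\Omega$ if and only if all roots over $z$ lie in $\D$. In that case
distinct roots $w$ give distinct values $h(1/w)$.
\item\label{H2} The function $h$ maps $\C_\pm\setminus\D$ into $\C_\pm$ and is increasing on
$\R\setminus(-1,1)$. Also $I:=\Omega\cap\R=(h(-1),h(1))$.
\end{enumerate}
The roots over $z_0$ are $w_0$, $w_0$ and $-r/w_0^2$. Since $2r\le w_0^3$, they lie in $\D$, so
$z_0\in\Omega$.

The discriminant of $w^3-2aw-2r$ is $4(8a^3-27r^2)$. In $\F_1$ the zeros $w_1,w_2$ are therefore
nonreal and conjugate. Their images are not real, because a cubic cannot have two double roots. In
$\F_2\cup\gamma_c$ they are real, hence negative, and they coincide exactly on $\gamma_c$. By univalence
they lie in $\D$. The function $h$ increases on $(-\infty,w_1)$, decreases on $(w_1,w_2)$ and increases
on $(w_2,0)$, so $h(-1)<z_1$ and $z_2\le z_1$. Over any $x\ge z_0$ there are two positive roots, counted
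with multiplicity, which leaves no room for the double root $w_1$. Thus $z_1<z_0$ and $z_1\in I$.
\end{proof}

We need two more facts about \eqref{eq:cubic}.
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} Over $z\in\C_+$ there are two roots in $\C_+$, counted with multiplicity, and one simple
root in $\C_-$. Indeed, no root is real, and as $z\to i\infty$ the roots behave like $z/r$ and
$\pm rz^{-1/2}$.
\item\label{H4} The sum of $h(1/w)$ over the three roots is $z^2+t_1$. This follows from Vieta's
formulas, which give $\sum w=(z-a)/r$, $\sum w^2=(z-a)^2/r^2-4a$ and $\sum1/w=-2a/r$.
\end{enumerate}

\section{A mountain pass problem}\label{sec:pass}

\subsection{The function $F_z$ and its critical points}

The form $2\re\bigl(h(1/w)h'(w)\,dw\bigr)$ is closed on $\C\setminus\{0\}$ and equals $d|h|^2$ along the
unit circle. Hence it is the differential of a harmonic function $H$ on $\C\setminus\{0\}$ with
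$H=|h|^2$ on the circle. We have $H(\bar w)=H(w)$, and for any local inverse $\omega$ of $h$,
\begin{equation}\label{eq:dH}
\partial_z(H\circ\omega)=h(1/\omega).
\end{equation}
Moreover,
\begin{equation}\label{eq:dual}
H(w)+H(1/w)=2\re\bigl(h(w)h(1/w)\bigr),
\end{equation}
since the two sides have the same differential and agree at $w=1$.

Define $W(\zeta)=|\zeta|^2$ on $\overline\Omega$ and $W=H\circ\psi$ outside. Then $\partial_\zeta W$
equals $\bar\zeta$ inside and $\xi_1(\zeta)$ outside, and these agree on $\partial\Omega$. So $W$ is of
class $C^1$, $\Delta W=4\chi_\Omega$ as a distribution, and $W(\bar\zeta)=W(\zeta)$. For
$z\in\overline\Omega$ put
\[
F_z(\zeta)=W(\zeta)-2\re(\bar z\zeta)+|z|^2,\qquad\zeta\in\C .
\]
This function is subharmonic. It equals $|\zeta-z|^2$ on $\overline\Omega$ and is harmonic and
nonconstant outside. In particular,
\begin{equation}\label{eq:onepit}
F_z\text{ has no local minimum other than }\zeta=z .
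\end{equation}
Its critical points other than $z$ are the solutions of $\xi_1(\zeta)=\bar z$ outside
$\overline\Omega$. These are the \emph{saddles} $\zeta=h(1/\bar w)$, where $w\in\D$ is a root over $z$.
A saddle is nondegenerate if and only if the root $w$ is simple. By \eqref{eq:dual}, its height is
\begin{equation}\label{eq:height}
F_z\bigl(h(1/\bar w)\bigr)=|z|^2-H(w).
\end{equation}

\subsection{The overflow level}

A path is \emph{admissible} for $z\in\overline\Omega$ if it starts at $z$ and ends at a point where
$F_z<0$. Set
\begin{equation}\label{eq:m}
m(z)=\inf_{\gamma\text{ admissible}}\ \max_\gamma F_z .
\end{equation}
By \eqref{eq:xi}, $F_z(\zeta)=\frac23\re\zeta^3+O(|\zeta|)$ at infinity, so admissible paths exist. Each
of them meets $\partial\Omega$, which gives
\begin{equation}\label{eq:lower}
m(z)\ge\dist(z,\partial\Omega)^2 .
\end{equation}
For $z\in\Omega$, the \emph{basin} $B_z$ is the component of $\{F_z<m(z)\}$ that contains $z$.

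\begin{lem}\label{lem:basin}
Let $z\in\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The basin is bounded and $F_z\ge0$ on it. Every other component of $\{F_z<m(z)\}$ contains a point
where $F_z<0$.
\item There is a saddle on $\partial B_z$.
\item If $\zeta\in\partial B_z$ is a nondegenerate saddle, then some admissible path consists of a
segment $J$ centered at $\zeta$, along which $F_z$ has negative second derivative, and two paths on
which $F_z<m(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=F_z$, $B=B_z$ and $m=m(z)$.

(i) If $F$ were negative somewhere in $B$, a path in $B$ would be admissible and have maximum less than
$m$. So $F\ge0$ on $B$. Now let $C$ be any component on which $F\ge0$. By \eqref{eq:xi}, along the unit
segment from a large point $\zeta$ in the direction $-\bar\zeta^2/|\zeta|^2$, the derivative of $F$ is
$-2|\zeta|^2+O(|\zeta|)<-m$. If $\zeta\in C$, this segment stays in $C$ and ends at a negative value,
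which is impossible. Hence $C$ is bounded. Since $F=m$ on $\partial C$, the set $C$ contains a local
minimum, and $C=B$ by \eqref{eq:onepit}.

(ii) Otherwise $\nabla F\ne0$ on $\partial B$. By the implicit function theorem, each point of
$\partial B$ has a neighborhood in which $\{F\le m\}$ is contained in $\overline B$. So $\overline B$
has a bounded open neighborhood $N$ with $F>m$ on $\overline N\setminus\overline B$. As $F\ge0$ on $N$,
every admissible path meets $\partial N$. This gives the contradiction $m\ge\min_{\partial N}F>m$.

(iii) Let $J$ be a short segment centered at $\zeta$ in the direction of steepest descent. Near $\zeta$
the set $\{F<m\}$ consists of two sectors, each containing one half of $J\setminus\{\zeta\}$, and at
least one of them lies in $B$. If both did, a piece of $J$ around $\zeta$ could be closed up inside $B$
to a simple polygon. On this polygon $F\le m$. But $F$ takes values greater than $m$ arbitrarily near
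$\zeta$ on both sides of $J$, contrary to the maximum principle. So one end of $J$ can be joined to $z$
inside $B$. The other end lies in another component, where by (i) it can be joined to a point with
$F<0$.
\end{proof}

\subsection{The selected branch}

A root $w$ over $z\in\Omega$ is called a \emph{pass} if its saddle $h(1/\bar w)$ lies on $\partial B_z$.
Extend $m$ by zero outside $\overline\Omega$ and set
\[
v=W-m\qquad\text{on }\C .
\]
Then $v(\bar z)=v(z)$. By Lemma~\ref{lem:basin}(ii) and \eqref{eq:height}, every $z\in\Omega$ has a pass
$w$, and
\begin{equation}\label{eq:select}
v(z)=H(w).
\end{equation}

\begin{prop}\label{prop:v}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $v$ is continuous on $\C$.
\item We have $v=H\circ\psi$ in a neighborhood of $\C\setminus\Omega$.
\item If $z\in\Omega$ is not a branch point, there is a harmonic function near $z$ that is at most $v$
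and equals $v$ at $z$.
\item If $z\in\Omega\cap\C_+$, every pass over $z$ lies in $\C_+$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A path admissible for $z$, preceded by the segment $[z',z]$, is admissible for all $z'$ near $z$.
Hence $m$ is upper semicontinuous on $\overline\Omega$.

Let $p\in\partial\Omega$. The restriction of $F_p$ to the exterior continues harmonically across
$\partial\Omega$. It equals $|\zeta-p|^2$ on $\partial\Omega$ and has zero gradient at $p$. Its second
derivative at $p$ is therefore $2$ in the tangential direction and $-2$ in the normal direction. So
$F_p<0$ just outside $p$ along the normal, and $m(p)=0$. As $m\ge0$, this gives continuity at $p$.

Let $z\in\Omega$ and $0<t'<t<m(z)$. Let $C\subset B_z$ be the component of $\{F_z<t\}$ containing $z$.
For $z'$ near $z$ we have $z'\in C$ and $F_{z'}>t'$ on $\partial C$. By \eqref{eq:onepit}, the minimum
of $F_{z'}$ on $\overline C$ is $F_{z'}(z')=0$. Every path admissible for $z'$ thus meets $\partial C$,
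and $m(z')\ge t'$. So $m$ is also lower semicontinuous at $z$.

(ii) Let $p_n\in\Omega$ tend to $p\in\partial\Omega$, so that $m(p_n)\to0$. We claim that the basins
$B_{p_n}$ shrink to $p$. If not, choose a small circle around $p$ that carries no critical point of
$F_p$ and that meets infinitely many of the basins. Along a subsequence there are $q_n\in B_{p_n}$
converging to a point $q$ with $\nabla F_p(q)\neq0$. Hence there are a unit vector $u$ and
$\varepsilon>0$ such that, for large $n$, the derivative of $F_{p_n}$ along $[q_n,q_n+\varepsilon u]$ is
less than $-\varepsilon$. This segment stays in $B_{p_n}$ and ends at a value below
$m(p_n)-\varepsilon^2<0$, contradicting Lemma~\ref{lem:basin}(i).

So the saddles on $\partial B_{p_n}$ tend to $p$, and the moduli of the passes tend to $1$. It follows
that for $z\in\Omega$ close to $\partial\Omega$, every pass $w$ satisfies $|w|>w_0$ and hence equals
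$\psi(z)$. Now use \eqref{eq:select}.

(iii) Let $w$ be a pass with saddle $\zeta$, and let $\omega$ be the local inverse of $h$ with
$\omega(z)=w$. For $z'$ near $z$, let $\zeta'$ be the saddle of $F_{z'}$ given by the root $\omega(z')$.
Translate the path of Lemma~\ref{lem:basin}(iii) by $\zeta'-\zeta$, and join $z'$ to its initial point
by a segment. The new path is admissible for $z'$. On the translate of $J$, the function $F_{z'}$ is
still concave and has a critical point at $\zeta'$. On the rest of the path $F_{z'}<F_{z'}(\zeta')$, by
continuity. Therefore $m(z')\le F_{z'}(\zeta')$. By \eqref{eq:height} this says $v\ge H\circ\omega$ near
$z$, and equality holds at $z$.

(iv) Suppose that a pass lies in $\C_-$. By \ref{H3} and \ref{H2}, its saddle is nondegenerate and lies
in $\C_-$. Take the path of Lemma~\ref{lem:basin}(iii) and reflect its part in $\C_-$ across the real
axis. Since
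\[
F_z(\bar\eta)-F_z(\eta)=4\im z\,\im\eta<0,\qquad\eta\in\C_-,
\]
the result is an admissible path on which $F_z<m(z)$ throughout. This is impossible.
\end{proof}

\section{Geometry of the support}\label{sec:support}

Let $\Sigma_*$ be the complement of the largest open set on which $v$ is harmonic. It is symmetric about
$\R$, and by Proposition~\ref{prop:v}(ii) it is a compact subset of $\Omega$. In this section we
determine its shape.

\subsection{Computations on the real line}

Denote by $\alpha(z)$ and $\beta(z)$ the two roots in $\C_+$ over $z\in\C_+$, and put
\[
v_\alpha=H\circ\alpha,\qquad v_\beta=H\circ\beta,\qquad E=v_\alpha-v_\beta,\qquad
\Omega_+=\Omega\cap\C_+ .
\]
In the one-cut case, $\alpha$ and $\beta$ are holomorphic on $\C_+$. In the three-cut case they are
interchanged by a loop around $z_2$, but they can be labeled locally away from $z_2$, and also
throughout a strip above $\R$. In both cases they extend continuously to $\R$. By \eqref{eq:select} and
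Proposition~\ref{prop:v}(i),(iv),
\begin{equation}\label{eq:two}
v(z)\in\{v_\alpha(z),v_\beta(z)\},\qquad z\in\Omega_+\cup I .
\end{equation}

On a real interval where $h'>0$, the inverse of $h$ continues into $\C_+$ as one of $\alpha,\beta$. We
let $\alpha$ be the one that comes from $(w_0,\infty)$. The real graph of $h$ then gives the following
boundary values.
\begin{itemize}
\item \emph{Three-cut case.} The function $\beta:\R\to(-\infty,0)$ is increasing. The root $\alpha(x)$
lies in $\C_+$ for $x<z_0$ and in $[w_0,\infty)$ for $x\ge z_0$.
\item \emph{One-cut case.} Here $\alpha=\psi$ on all of $\C_+\setminus\Omega$. So $\alpha$ maps
$(-\infty,z_1]$ increasingly onto $(-\infty,w_1]$, maps $(z_1,z_0)$ into $\C_+$, and maps
$[z_0,\infty)$ onto $[w_0,\infty)$. The function $\beta$ maps $(-\infty,z_2)$ into $\C_+$ and maps
$[z_2,\infty)$ increasingly onto $[w_2,0)$.
\end{itemize}
By Proposition~\ref{prop:v}(ii), $v=v_\alpha$ near the right end of $I$. Near the left end, $v=v_\beta$
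in the three-cut case and $v=v_\alpha$ in the one-cut case.

\begin{lem}\label{lem:E}
In the three-cut case, $E$ is strictly convex on $(h(-1),z_0]$ and positive on $[z_0,h(1))$. In the
one-cut case, $E$ is strictly increasing on $I$.
\end{lem}

\begin{proof}
The function $G(w)=3h(1/w)-h(w)^2-t_1$ satisfies
\[
\frac{G'(w)}r=4rw+\left(4a-\frac{3-4a^2-2r^2}{w^2}\right)
+\frac{4r}{w^5}\bigl(a(1+2a)w^2+3arw+r^2\bigr).
\]
Here $4a<2<3-4a^2-2r^2$, and the last quadratic is nonnegative, as its discriminant is $ar^2(a-4)\le0$.
So $G$ is strictly decreasing on $(-1,0)$.

Let $x\in I$, so that $\alpha(x),\beta(x)\in\D$. By \eqref{eq:dH},
$E'=2\re\bigl(h(1/\alpha)-h(1/\beta)\bigr)$, which is continuous on $I$. From \ref{H4} we get
\[
E'=-G(\beta)\quad\text{where }\alpha\notin\R,\qquad
E'=G(\alpha)\quad\text{where }\beta\notin\R .
\]
Thus $E'$ strictly increases where $\alpha$ is nonreal and strictly decreases where $\beta$ is nonreal.
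Where both roots are real, the boundary values listed above give $1/\beta\le1/\alpha$. There $E'\ge0$ by
\ref{H2}, with equality only if $\alpha=\beta$.

In the one-cut case, $E'$ is therefore nonnegative on $[z_2,z_1]\cap I$, increasing on $[z_1,z_0]$,
decreasing to the left of $z_2$, and positive to the right of $z_0$. It follows that $E'>0$ on
$I\setminus\{z_1\}$.

In the three-cut case, $E'$ is increasing to the left of $z_0$ and positive to its right. It remains to
show that $E(z_0)>0$. With $\tau=t_0/r^2>0$, integration gives
\[
H(w)=2a\re h(w)+2r^2\re\left(\frac{rw^3}3+aw^2-2arw+\tau\log w+\frac{4ar}w+\frac a{w^2}
+\frac{2r}{3w^3}\right)+c
\]
for a constant $c$. Write $\alpha(z_0)=w_0=\rho$ and $\beta(z_0)=-r/\rho^2=-\sigma$. Since
$h(\rho)=h(-\sigma)$,
\begin{multline}\label{eq:Ez0}
\frac{E(z_0)}{2r^2}=\frac r3(\rho^3+\sigma^3)+a(\rho^2-\sigma^2)+\tau\log\frac\rho\sigma
+2ar\left(\frac2\rho-\rho+\frac2\sigma-\sigma\right)\\
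+\frac a{\rho^2}+\frac{2r}{3\rho^3}+\frac1{\sigma^2}\left(\frac{2\rho^2}3-a\right).
\end{multline}
The equation $\rho^3=2a\rho+2r$ gives $0<\sigma<\rho<1$ and $2a<\rho^2$. So every term is nonnegative
and the first is positive.
\end{proof}

The next lemma describes $v$ across the real axis.

\begin{lem}\label{lem:cross}
Suppose that $v=H\circ\omega$ in an upper half-disc centered at $x\in I$, where
$\omega\in\{\alpha,\beta\}$ and the root $\omega(x)$ is simple. If $\omega(x)$ is real, then $v$ is
harmonic near $x$. Otherwise $v$ is, near $x$, the maximum of two harmonic functions that agree on $\R$
and have different gradients.
\end{lem}

\begin{proof}
Continue $\omega$ to a disc around $x$. Below the axis $v(z)=H(\omega(\bar z))$. If $\omega(x)$ is real,
this equals $H(\omega(z))$. If $\omega(x)\in\C_+$, then \eqref{eq:dH} and \ref{H2} give
\begin{equation}\label{eq:dy}
\partial_y(H\circ\omega)=-2\im h(1/\omega)>0\qquad\text{at }x,
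\end{equation}
so $v(z)=\max\{H(\omega(z)),H(\omega(\bar z))\}$ near $x$.
\end{proof}

\subsection{The support in the three-cut case}

\begin{prop}\label{prop:three}
For $(t_0,t_1)\in\F_1$, the set $\Sigma_*$ has the form given in Theorem~\ref{thm:main}\textup{(i)}.
Across each of its three open arcs, $v$ is the maximum of two harmonic functions with different
gradients.
\end{prop}

\begin{proof}
By \eqref{eq:two} and continuity, $v$ coincides with one of $v_\alpha,v_\beta$ on any small connected
subset of $\Omega_+\cup I$ where $E\ne0$. We examine the zeros of $E$.

\emph{Step 1: zeros in $\Omega_+$.} At a zero $p\in\Omega_+\setminus\{z_2\}$ we have
$\partial_zE=h(1/\alpha)-h(1/\beta)\ne0$, by \ref{H1}. So $\{E=0\}$ is an analytic arc near $p$, and
there $v$ is one of
\begin{equation}\label{eq:four}
v_\alpha,\qquad v_\beta,\qquad\max(v_\alpha,v_\beta),\qquad\min(v_\alpha,v_\beta).
\end{equation}
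The minimum has a concave crease, so it is excluded by Proposition~\ref{prop:v}(iii). Thus near $p$ the
set $\Sigma_*$ is either empty or the whole arc $\{E=0\}$, and in the second case $v$ is the maximum.

If $z_2\in\Omega$, then $\partial_zE$ is $(z-z_2)^{1/2}$ times a holomorphic function. That function
does not vanish at $z_2$, because the branch point is simple and $h'(1/w_2)\ne0$. Hence
$E=\pm\re\eta^{3/2}$ in a conformal coordinate $\eta$ centered at $z_2$. The zero set of $E$ near $z_2$
consists of three analytic arcs ending at $z_2$, and $\Sigma_*$ contains or misses each of them
entirely.

\emph{Step 2: zeros in $I$.} By Lemma~\ref{lem:E} there are at most two, and they lie to the left of
$z_0$. At such a zero $x$, the root $\alpha$ is nonreal and $\beta$ is real. So $E$ continues
harmonically to a disc around $x$, and $\partial_yE>0$ by \eqref{eq:dy}.

If $E'(x)=0$, convexity gives $E\ge0$ on the axis. Then $E>0$ in an upper half-disc, and $v$ is
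$v_\alpha$ or $v_\beta$ there. If $E'(x)\ne0$, then $\{E=0\}$ crosses the axis transversally and cuts an
upper half-disc in two. There $v$ is one of the functions \eqref{eq:four}. The minimum has a concave
corner along $\R$ and is again excluded. Call $x$ a \emph{junction} if $E'(x)\neq0$ and $v$ is the
maximum.

At every point of $I$ that is not a junction, $v$ equals a single one of $v_\alpha,v_\beta$ in an upper
half-disc. Since $v=v_\beta$ at the left end of $I$ and $v=v_\alpha$ at the right end, a junction
exists. Let $z_*<z_0$ be the leftmost one. Just to its left the maximum is $v_\beta$, so $E'(z_*)>0$. By
Lemma~\ref{lem:E}, $E>0$ on the part of $I$ to the right of $z_*$, so there is no other junction. Thus
$v=v_\beta$ to the left of $z_*$ and $v=v_\alpha$ to its right. Lemma~\ref{lem:cross} now gives
$\Sigma_*\cap\R=[z_*,z_0]$, and it describes $v$ across $(z_*,z_0)$.

\emph{Step 3: the arc in $\C_+$.} By the first two steps, $K=(\Sigma_*\cap\C_+)\cup\{z_*\}$ is compact.
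It is locally an open analytic arc, except at $z_*$, where exactly one arc ends, and possibly at $z_2$,
where at most three end. So $K$ is a finite graph whose only possible vertices are $z_*$ and $z_2$.

This graph contains no Jordan curve. Such a curve would lie in $\Omega_+$, and $E=0$ on it. The function
$|E|$ is single-valued and continuous on $\C_+$, and it is harmonic wherever it is nonzero. By the
maximum principle it would vanish inside the curve, contrary to $\partial_zE\ne0$.

Therefore every edge of $K$ joins $z_*$ to $z_2$, and there is exactly one edge. This is $\Sigma_{*,2}$,
and $\Sigma_{*,1}$ is obtained by symmetry.
\end{proof}

\subsection{The support in the one-cut case}

\begin{prop}\label{prop:one}
For $(t_0,t_1)\in\F_2\cup\gamma_c$ we have $\Sigma_*=[z_1,z_0]$. Across $(z_1,z_0)$, the function $v$ is
the maximum of two harmonic functions with different gradients.
\end{prop}

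\begin{proof}
By Lemma~\ref{lem:E}, $E$ has at most one zero on $I$. Since $v=v_\alpha$ near both ends of $I$,
\eqref{eq:two} and continuity give $v=v_\alpha$ on all of $I$. Also $v=v_\alpha$ on
$\partial\Omega\cap\C_+$, where $\alpha=\psi$. So the continuous function $v-v_\alpha$ vanishes on
$\partial\Omega_+$. Wherever it is nonzero in $\Omega_+$, it equals $-E$ and is harmonic. By the maximum
principle, $v=v_\alpha$ throughout $\Omega_+$. The root $\alpha(x)$ is nonreal for $z_1<x<z_0$, and it
is real and simple for $x\notin[z_1,z_0]$. Lemma~\ref{lem:cross} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mother}}\label{sec:proof}

By Propositions~\ref{prop:three} and \ref{prop:one}, the set $\Sigma_*\subset\Omega$ has the stated
shape. In particular, it has zero area and connected complement. The function $\partial_zv$ is
holomorphic on $\C\setminus\Sigma_*$ and equals $\xi_1$ outside $\Omega$. It is the required
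continuation, and we denote it by $\xi_1$ as well. By \eqref{eq:dH}, its value at $z$ is $h(1/w)$ for a
root $w$ over $z$, so it is bounded near $\Sigma_*$.

Along each open arc of $\Sigma_*$, the two harmonic functions that form $v$ agree. Differentiating along
the arc gives $\re\bigl((\xi_{1+}-\xi_{1-})\,ds\bigr)=0$, which is \eqref{eq:S}. The vertices contribute
nothing to Green's formula, because $\xi_1$ is bounded. Hence, as distributions on $\C$,
\[
\Delta v=4\,\partial_{\bar z}\xi_1=\frac2i(\xi_{1-}-\xi_{1+})\,ds=4\pi t_0\,\mu_*,
\]
with $\mu_*$ as in \eqref{eq:mu}. Across each open arc $v$ is a maximum of two harmonic functions with
different gradients, so $\mu_*$ has strictly positive density there.

Finally, $m=W-v$ is continuous, vanishes outside $\Omega$, and satisfies
\[
\Delta m=4\pi t_0(\mu_0-\mu_*).
\]
The Laplacian of a compactly supported function has total mass zero, so $\mu_*(\C)=\mu_0(\C)=1$. This
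completes the proof of Theorem~\ref{thm:main}.

Convolution with $\frac1{2\pi}\log|z|$ gives $m=2t_0(U^{\mu_*}-U^{\mu_0})$. This holds at every point,
since $\mu_*$ has bounded density on finitely many analytic arcs and so both sides are continuous. We
have obtained \eqref{eq:formula}, and Theorem~\ref{thm:mother} follows from \eqref{eq:lower} and the
vanishing of $m$ outside $\Omega$. \qed

\end{document}
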